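\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Jac}{\operatorname{Jac}}

\title{A short proof of the sphere theorem\\ for pinched Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui and Sun showed that a closed simply connected Legendrian submanifold $M^n$ of $\mathbb S^{2n+1}$, $n\geq5$, is a topological sphere if its second fundamental form satisfies the Luo--Sun pinching condition. They deduced this from a stronger theorem for $n\geq4$ and $b_1(M;\mathbb R)=0$. We give a shorter proof of both theorems, with the same constants. We keep their phase-rotated vector fields, but use neither minimizing currents nor a systolic inequality: a skeleton of $M$ is shrunk and then projected into the next lower skeleton. The algebra reduces to one inequality, from which the Luo--Sun case follows by factoring a quadratic.
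\end{abstract}

\noindent\emph{Keywords:} Legendrian submanifolds, sphere theorem, second variation, radial projection.

\noindent\emph{2020 MSC:} 53C40, 53C42, 53C20.

\section{Introduction}

Consider a Legendrian immersion $\phi:M^n\to\mathbb S^{2n+1}\subset\mathbb C^{n+1}$ with second fundamental form $\BB$ and mean-curvature vector $\HH=\operatorname{tr}\BB$. If $J$ is the complex structure, then $\BB$ is encoded by the totally symmetric tensor
\[
\sigma(X,Y,Z)=\ip{\BB(X,Y),JZ}.
\]
In their work on contact stationary immersions, Luo and Sun \cite{LuoSun} introduced the function
\[
\delta_n(h)=\frac{(n-1)(n+2)}n+\frac{n^2+3n-2}{2n^2}h^2-\frac{(n-1)(n-2)}{2n^2}h\sqrt{h^2+4n},\qquad h\geq0.
\]
They showed that a closed contact stationary immersion with $n\geq3$ and $|\BB|^2\leq\delta_n(|\HH|)$ is either minimal or a Calabi product. The minimal case was recently classified by Luo, Sun and Yin \cite{LuoSunYin}. Cui and Sun found that the same bound controls the topology without any stationarity assumption.

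\begin{theorem}[{\cite[Theorem 1.1]{CuiSun}}]\label{thm:main}
Suppose that $n\geq5$ and that $M^n$ is closed and simply connected. If $M$ admits a Legendrian immersion into $\mathbb S^{2n+1}$ with $|\BB|^2\leq\delta_n(|\HH|)$ at every point, then it is homeomorphic to $\mathbb S^n$.
\end{theorem}

Some topological hypothesis is necessary, since there are Calabi immersions of $\mathbb S^1\times\mathbb S^{n-1}$ with $|\BB|^2=\delta_n(|\HH|)$; see \cite{LuoSun,CuiSun}.

The second theorem of Cui and Sun involves the functions
\begin{align*}
F_4(h)&=\tfrac92+\tfrac{21}{32}h^2-\tfrac3{32}h\sqrt{h^2+32},\\
F_5(h)&=\tfrac{63}{10}+\tfrac9{16}h^2-\tfrac3{80}h\sqrt{h^2+48},\\
F_6(h)&=\min\Bigl\{8+\tfrac12h^2,\ \tfrac{216}{25}+\tfrac{66}{125}h^2-\tfrac9{125}h\sqrt{h^2+60}\Bigr\},
\end{align*}
and, for $n\geq7$,
\[
F_n(h)=
\begin{cases}
\frac{3(n^2-4)}{2n}+\frac{3(n+2)}{8n}h^2-\frac{3(n-6)}{8(n-2)}h\sqrt{\frac{n-4}nh^2+\frac{8(n-2)^2}n},& h\leq\sqrt2(n-2),\\[6pt]
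\frac{12(n-2)}n+\frac3nh^2,&h\geq\sqrt2(n-2).
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.2]{CuiSun}}]\label{thm:F}
Suppose that $n\geq4$ and that $M^n$ is closed and connected, with $b_1(M;\mathbb R)=0$. If $M$ admits a Legendrian immersion into $\mathbb S^{2n+1}$ with $|\BB|^2<F_n(|\HH|)$ at every point, then it is homeomorphic to $\mathbb S^n$.
\end{theorem}

Our purpose is to prove these two theorems more simply.

An earlier Legendrian sphere theorem, with a bound linear in $|\HH|^2$, is due to Sun and Sun \cite{SunSun}. The method of averaging second variations over projections of constant vectors originates with Lawson and Simons \cite{LawsonSimons}, who applied it to the minimizing currents of Federer and Fleming \cite{FedererFleming}. Elworthy and Rosenberg \cite{ElworthyRosenberg} obtained vanishing theorems by shrinking cycles under a stochastic flow. White \cite{White} related the infimum of an energy on a homotopy class to the behavior of the maps on skeleta.

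The proof in \cite{CuiSun} is the closest work, and we take several ideas from it. These are the phase-rotated fields with their speeds of rotation, the use of partial traces of $\sigma$, and the shrinking of a skeleton by paired forward and backward variations. We use none of its results. Our argument differs in three places.
\begin{enumerate}
\item In \cite{CuiSun}, homology is treated by minimizing currents, and the fundamental group by the systolic inequality of Rudyak and Sabourau \cite{RudyakSabourau}. We shrink the $p$-skeleton for every relevant $p$ and project it radially into the $(p-1)$-skeleton. This one elementary step gives both conclusions.
\item In \cite{CuiSun}, the cubic estimate is maximized first, and the resulting branches are differentiated in $p$. We postpone the maximization. Apart from the middle degree, the coefficients are then visibly largest at $p=2$.
\item In \cite{CuiSun}, Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:F} by a separate proof that $\delta_n<F_n$. We obtain it directly, for all $n\geq5$ and all degrees at once, by comparing two factored quadratics. The functions $F_n$ play no part in this.
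\end{enumerate}

As in \cite{CuiSun}, horizontal lifting transfers the results to the projective space $\mathbb{CP}^n(4)$ of holomorphic sectional curvature $4$.

\begin{cor}[{\cite[Corollary 1.3]{CuiSun}}]\label{cor:lag}
A closed simply connected immersed Lagrangian submanifold of $\mathbb{CP}^n(4)$ is homeomorphic to $\mathbb S^n$ if it satisfies the dimension and pinching hypotheses of either theorem.
\end{cor}

Section~\ref{sec:top} contains the topological argument and Section~\ref{sec:sphere} the estimates. A reader interested only in Theorem~\ref{thm:main} may omit Section~\ref{sec:F}.

\section{A criterion by shrinking skeleta}\label{sec:top}

In this section $M^n$ is any closed connected Riemannian manifold. The sign of the curvature tensor is chosen so that $\ip{R(X,Y)Y,X}$ is the sectional curvature for orthonormal $X,Y$. Given a $p$-plane $P\subset T_xM$, put $q=n-p$ and $Q=P^\perp$, and choose an orthonormal basis $e_1,\ldots,e_n$ whose first $p$ vectors span $P$. Throughout the paper,
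\[
1\leq i,j\leq p,\qquad p<\alpha,\beta\leq n,\qquad 1\leq l,s\leq n
\]
whenever these letters index the basis.

For a smooth vector field $V$, let $f_t^V(x)=\exp_x(tV(x))$. For small $|t|$ this is a diffeomorphism isotopic to the identity. Write $\Jac_Pf=|\mathrm df(e_1)\wedge\cdots\wedge\mathrm df(e_p)|$. In a parallel frame along the geodesic, the Jacobi equation gives
\[
\mathrm df_t^V(e_i)=e_i+t\nabla_{e_i}V-\tfrac12t^2R(e_i,V)V+O(t^3).
\]
Put $W_{is}=\ip{\nabla_{e_i}V,e_s}$. Expanding the Gram determinant yields the usual second variation formula:
\begin{equation}\label{eq:second}
\mathcal S_P(V):=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\Jac_Pf_t^V
=\sum_{i,j}(W_{ii}W_{jj}-W_{ij}W_{ji})+\sum_{i,\alpha}W_{i\alpha}^2-\sum_i\ip{R(e_i,V)V,e_i}.
\end{equation}

Fix a smooth triangulation of $M$. Let $M^{(j)}$ be its $j$-skeleton, and let $\mathcal H^p$ denote Hausdorff measure. The next lemma is the classical projection trick of Federer and Fleming \cite{FedererFleming}; see \cite[Section 3]{Kinneberg} for this version for sets. We include the short proof.

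\begin{lem}\label{lem:project}
For $1\leq p<n$ there is $\varepsilon>0$ such that, for every compact $E\subset M$ with $\mathcal H^p(E)<\varepsilon$, the inclusion $E\to M$ is homotopic to a map into $M^{(p-1)}$.
\end{lem}

\begin{proof}
Identify each closed simplex with a Euclidean one; this changes $\mathcal H^p$ by a bounded factor. The constants $C$ below do not depend on $E$.

Suppose that $E\subset M^{(j)}$ with $j>p$. In each $j$-simplex $\Delta$, fix a closed ball $U$ in the interior. The radial projection $\pi_c:\Delta\setminus\{c\}\to\partial\Delta$ from $c\in U$ has Lipschitz constant at most $C/|x-c|$ near $x$. Hence, for $c\in U\setminus E$,
\[
\mathcal H^p\bigl(\pi_c(E\cap\Delta)\bigr)\leq C\int_{E\cap\Delta}|x-c|^{-p}\,\mathrm d\mathcal H^p(x).
\]
Since $p<j$, the set $E\cap U$ is Lebesgue null and $\int_U|x-c|^{-p}\,\mathrm dc\leq C$. By Fubini's theorem, some $c\in U\setminus E$ makes the right side at most $C\mathcal H^p(E)$. The straight-line homotopies to these projections fix $M^{(j-1)}$. They therefore fit together and deform $E$ onto a compact subset of $M^{(j-1)}$ of measure at most $C\mathcal H^p(E)$.

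After $n-p$ such steps we reach a compact subset of $M^{(p)}$ of measure at most $C\varepsilon$. For small $\varepsilon$ it misses an interior point of every $p$-simplex. Project once more from these points.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $n\geq4$ and $b_1(M;\mathbb R)=0$. Suppose that, for each $2\leq p\leq n/2$, some smooth fields $V_1,\ldots,V_\nu$ satisfy $\sum_A\mathcal S_P(V_A)<0$ for all tangent $p$-planes $P$. Then $M$ is homeomorphic to $\mathbb S^n$.
\end{prop}

\begin{proof}
Fix $p$. The bundle of $p$-planes is compact, and the first-order terms for $t$ and $-t$ cancel. Taylor's theorem thus gives a small $t>0$ and a number $\theta<1$ such that
\[
\frac1{2\nu}\sum_A\bigl(\Jac_Pf_t^{V_A}+\Jac_Pf_{-t}^{V_A}\bigr)\leq\theta\qquad\text{for all }P.
\]
Let $E$ be the image of $M^{(p)}$ under a diffeomorphism of $M$. Integrating over its $p$-faces, we see that one of the $2\nu$ maps $f_{\pm t}^{V_A}$ multiplies $\mathcal H^p(E)$ by at most $\theta$. Repeating this step isotopes $M^{(p)}$ to a set of arbitrarily small measure. By Lemma~\ref{lem:project}, the inclusion of $M^{(p)}$ is homotopic to a composition
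\begin{equation}\label{eq:factor}
M^{(p)}\longrightarrow M^{(p-1)}\hookrightarrow M .
\end{equation}

For $p=2$, the inclusion induces an isomorphism on $\pi_1$. By \eqref{eq:factor}, $\pi_1(M)$ embeds in the fundamental group of a graph, so it is free. Since $b_1(M;\mathbb R)=0$, it is trivial. For each $2\leq p\leq n/2$, the surjection $H_p(M^{(p)};\mathbb Z)\to H_p(M;\mathbb Z)$ factors through $H_p(M^{(p-1)};\mathbb Z)=0$. Hence $H_p(M;\mathbb Z)=0$.

By universal coefficients and Poincar\'e duality, $M$ is a simply connected integral homology sphere. By the theorems of Hurewicz and Whitehead, it is a homotopy sphere. Finally, a closed smooth homotopy $n$-sphere is homeomorphic to $\mathbb S^n$, by Smale \cite{Smale} for $n\geq5$ and by Freedman \cite{Freedman} for $n=4$.
\end{proof}

\section{Proofs of the sphere theorems}\label{sec:sphere}

\subsection{The rotated fields}

Now let $\phi$ be Legendrian, and identify tangent vectors with their images in $\mathbb C^{n+1}$. Write $\BB_{ls}=\BB(e_l,e_s)$. The form $\BB$ takes values in $JTM$, so $|\sigma|=|\BB|$, and the one-form $\mu=\operatorname{tr}\sigma$ has $|\mu|=|\HH|$. For a local orthonormal frame, $(\phi,e_1,\ldots,e_n)$ is a unitary matrix, and its determinant has logarithmic derivative $\mathrm i\mu$. Thus $\mu$ is closed. Under the hypotheses of either theorem, it is exact.

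The following formula is that of \cite[Lemma 3.1]{CuiSun}, with flows replaced by geodesic variations.

\begin{lem}\label{lem:rotate}
Let $\eta\in C^\infty(M)$ and $v=\mathrm d\eta$. Let $V_A$ be the tangential part of $e^{\mathrm i\eta}\epsilon_A$, where $\epsilon_1,\ldots,\epsilon_{2n+2}$ is a real orthonormal basis of $\mathbb C^{n+1}$. Then $\sum_A\mathcal S_P(V_A)=\mathcal L^v(P)-pq$, where
\[
\mathcal L^v(P)=\sum_{i,\alpha}\Bigl(|\BB_{i\alpha}|^2+|\BB_{i\alpha}-v_iJe_\alpha|^2-\ip{\BB_{ii},\BB_{\alpha\alpha}}\Bigr).
\]
\end{lem}

\begin{proof}
Differentiating $\ip{V_A,e_s}=\ip{e^{\mathrm i\eta}\epsilon_A,e_s}$ gives
\[
\ip{\nabla_{e_i}V_A,e_s}=\ip{e^{\mathrm i\eta}\epsilon_A,w_{is}},\qquad w_{is}=\BB_{is}-v_iJe_s-\delta_{is}\phi .
\]
The vectors $e^{\mathrm i\eta}\epsilon_A$ form an orthonormal basis at each point. Summing \eqref{eq:second} over $A$ therefore gives
\[
\sum_A\mathcal S_P(V_A)=\sum_{i\neq j}\bigl(\ip{w_{ii},w_{jj}}-\ip{w_{ij},w_{ji}}\bigr)+\sum_{i,\alpha}|w_{i\alpha}|^2-\sum_i\operatorname{Ric}(e_i,e_i).
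\]
By the Gauss equation, the sectional curvatures are $K_{ls}=1+\ip{\BB_{ll},\BB_{ss}}-|\BB_{ls}|^2$ for $l\neq s$. In the first sum the terms containing $v$ cancel, by the symmetry of $\sigma$, so the summand is $K_{ij}$. What remains is $\sum_{i,\alpha}(|w_{i\alpha}|^2-K_{i\alpha})=\mathcal L^v(P)-pq$.
\end{proof}

\subsection{An inequality for the cubic form}

Put $N=n+2$ and $\kappa=\mu/N$. We have the orthogonal decomposition
\begin{equation}\label{eq:split}
\sigma(X,Y,Z)=T(X,Y,Z)+\kappa(X)\ip{Y,Z}+\kappa(Y)\ip{X,Z}+\kappa(Z)\ip{X,Y},
\end{equation}
where $T$ is symmetric and trace free. Set $h=|\HH|$, $k=|\kappa|=h/N$ and $r=|T|/\sqrt{3N}$, so that
\begin{equation}\label{eq:norm}
|\BB|^2=3N(r^2+k^2).
\end{equation}
For $2\leq p\leq n/2$, define
\[
d=q-p-2,\qquad u=\sqrt{\frac{q+2}p}\;r,\qquad \omega=\frac{(p+2)(q+2)}{pq}=1+\frac{2N}{pq}.
\]
Note that $d\geq-2$, $|d|\leq q$ and $\omega\leq\frac{2n}{n-2}\leq4$. Finally, let
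\[
\Lambda(P)=\frac{\mathcal L^{\tau\kappa}(P)}{pq},\qquad
\tau=\begin{cases}2+d/2,&d\leq0,\\ 2-d/q=N/q,&d>0.\end{cases}
\]
The form $\tau\kappa$ is exact, because $\tau$ is a constant. By Lemma~\ref{lem:rotate} and Proposition~\ref{prop:criterion}, each theorem follows once we prove that
\begin{equation}\label{eq:goal}
\Lambda(P)<1\qquad\text{for all tangent $p$-planes $P$ with }2\leq p\leq n/2.
\end{equation}

\begin{lem}\label{lem:cubic}
For each such plane there is a number $z\in[k,\sqrt\omega\,k]$, equal to $k$ when $d\leq0$, such that
\begin{equation}\label{eq:key}
\Lambda(P)\leq\omega r^2-k^2+\frac{|d|}q\Bigl(uz-\frac{z^2-k^2}2\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Subscripts $P$ and $Q$ denote components in these subspaces. Put
\[
a_l=\sum_iT_{iil}=-\sum_\alpha T_{\alpha\alpha l},\qquad \Sigma=\sum_{i,\alpha,l}T_{i\alpha l}^2 .
\]
By \eqref{eq:split}, $\sigma_{i\alpha l}-\tau\kappa_i\delta_{\alpha l}=T_{i\alpha l}+(1-\tau)\kappa_i\delta_{\alpha l}+\kappa_\alpha\delta_{il}$. Hence
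\[
\sum_{i,\alpha}|\BB_{i\alpha}-\tau\kappa_iJe_\alpha|^2=\Sigma-2(1-\tau)\ip{a_P,\kappa_P}+2\ip{a_Q,\kappa_Q}+q(1-\tau)^2|\kappa_P|^2+p|\kappa_Q|^2 .
\]
The same formula with $\tau=0$ gives $\sum|\BB_{i\alpha}|^2$. The traces of $\sigma$ over $P$ and $Q$ are $a+p\kappa+2\kappa_P$ and $-a+q\kappa+2\kappa_Q$. Subtracting their inner product, we obtain
\begin{equation}\label{eq:expand}
\begin{aligned}
pq\,\Lambda(P)&=2\Sigma+|a|^2-pqk^2+I,\\
I&=q\tau(\tau-2)|\kappa_P|^2-(d+4-2\tau)\ip{a_P,\kappa_P}-d\ip{a_Q,\kappa_Q}.
\end{aligned}
\end{equation}

Next, $3Nr^2=|T_{PPP}|^2+|T_{QQQ}|^2+3\Sigma$. Formula \eqref{eq:norm}, applied to the tensor $T_{PPP}$ in dimension $p$, gives $|T_{PPP}|^2\geq3|a_P|^2/(p+2)$, and similarly on $Q$. Also $\sum_{\alpha,\beta}T_{i\alpha\beta}^2\geq a_i^2/q$ and $\sum_{i,j}T_{ij\alpha}^2\geq a_\alpha^2/p$. Thus
\[
\frac{|a_P|^2}q+\frac{|a_Q|^2}p\leq\Sigma\leq Nr^2-\frac{|a_P|^2}{p+2}-\frac{|a_Q|^2}{q+2}.
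\]
Comparing the two ends gives
\begin{equation}\label{eq:a}
\frac{|a_P|^2}{q(p+2)}+\frac{|a_Q|^2}{p(q+2)}\leq r^2 .
\end{equation}
The upper bound for $\Sigma$ then yields
\[
2\Sigma+|a|^2\leq2Nr^2+\frac p{p+2}|a_P|^2+\frac q{q+2}|a_Q|^2\leq(2N+pq)r^2=pq\,\omega r^2 .
\]

It remains to bound $I$. If $d\leq0$, then $1\leq\tau\leq2$ and $d+4-2\tau=0$. Hence $I\leq|d|\,|a_Q|\,k\leq|d|\,puk$ by \eqref{eq:a}. If $d>0$, put $z^2=\omega|\kappa_P|^2+|\kappa_Q|^2$ with $z\geq0$. Then $k\leq z\leq\sqrt\omega\,k$ and $\frac Nq|\kappa_P|^2=\frac p2(z^2-k^2)$. By \eqref{eq:a} and the Cauchy--Schwarz inequality,
\[
\frac Id=-\frac{q+2}q\ip{a_P,\kappa_P}-\ip{a_Q,\kappa_Q}-\frac Nq|\kappa_P|^2\leq puz-\frac p2(z^2-k^2).
\]
Substituting in \eqref{eq:expand} proves \eqref{eq:key}.
\end{proof}

\subsection{The threshold $F_n$}\label{sec:F}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
We verify \eqref{eq:goal}. First let $n\leq6$. Then $d\leq0$ in every degree, and \eqref{eq:key} reads $q\Lambda(P)\leq(p+2)u^2+|d|uk-qk^2$. Since $d^2+4q(p+2)=N^2$, the right side is less than $q$ when
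\[
u<u_0:=\frac{\sqrt{h^2+4q(p+2)}-|d|k}{2(p+2)},\qquad\text{that is, when}\qquad|\BB|^2<\frac{3h^2}N+\frac{3Np}{q+2}u_0^2 .
\]
For $(p,q)=(2,2),(2,3),(2,4),(3,3)$, the last bound is, respectively,
\begin{gather*}
\tfrac12h^2+\tfrac9{64}\bigl(\sqrt{h^2+32}-\tfrac h3\bigr)^2,\qquad
\tfrac37h^2+\tfrac{21}{160}\bigl(\sqrt{h^2+48}-\tfrac h7\bigr)^2,\\
\tfrac38h^2+\tfrac18(h^2+64),\qquad
\tfrac38h^2+\tfrac{18}{125}\bigl(\sqrt{h^2+60}-\tfrac h4\bigr)^2 .
\end{gather*}
These are $F_4$, $F_5$ and the two entries of $F_6$.

Now let $n\geq7$. Write $\omega_2=\frac{2n}{n-2}$ and $u_2=\sqrt{n/2}\,r$ for the values at $p=2$. We claim that, in every degree,
\[
\Lambda(P)\leq\mathcal E(r):=\omega_2r^2-k^2+\frac{n-6}{n-2}\,\max_{k\leq z\leq\sqrt{\omega_2}\,k}\Bigl(u_2z-\frac{z^2-k^2}2\Bigr).
\]
The maximum is at least $u_2k\geq0$. For $d\geq0$, the claim follows from \eqref{eq:key} because $\omega$, $u$ and $d/q=2-N/q$ are all largest at $p=2$. For $d<0$, it suffices to have $\frac{|d|}qu\leq\frac{n-6}{n-2}u_2$, which follows from
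\[
\frac{d^2(q+2)}{pq^2}\leq\frac n2\Bigl(\frac{n-6}{n-2}\Bigr)^2 .
\]
For $n=7$ this reads $\frac18\leq\frac7{50}$. For $n\geq8$ we have $p,q\geq4$, so the left side is at most $\frac38$, while the right side is at least $\frac49$. The claim is proved.

If $h\geq\sqrt2(n-2)$, we bound the maximum by $\frac12(u_2^2+k^2)$ and find
\[
\mathcal E(r)\leq\frac{N(nr^2-2k^2)}{4(n-2)}=\frac{n|\BB|^2-3h^2}{12(n-2)}<1 .
\]
If $h\leq\sqrt2(n-2)$, put
\[
y=\sqrt{\frac{n-4}nh^2+\frac{8(n-2)^2}n}\geq h,\qquad r_0=\frac{y-(n-6)k}{4\sqrt{n-2}}\geq\frac{2k}{\sqrt{n-2}} .
\]
Expanding with $(n-6)^2+16(n-2)=N^2$ gives $F_n(h)=3N(r_0^2+k^2)$, so $r<r_0$. At $r_0$ we have $u_2\geq\sqrt{\omega_2}\,k$, and the maximum is attained at the right endpoint. Since $\mathcal E$ is strictly increasing,
\begin{align*}
\mathcal E(r)<\mathcal E(r_0)&=\frac{2n}{n-2}r_0^2+\frac{n(n-6)}{(n-2)^{3/2}}r_0k-\Bigl(1+\frac{N(n-6)}{2(n-2)^2}\Bigr)k^2\\
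&=\frac{n\bigl(4\sqrt{n-2}\,r_0+(n-6)k\bigr)^2-(n-4)h^2}{8(n-2)^2}=1.\qedhere
\end{align*}
\end{proof}

\subsection{The Luo--Sun bound}

We first put the hypothesis in factored form.

\begin{lem}\label{lem:delta}
Let $m=\frac n2\sqrt{\frac3{n-1}}\;r$. If $|\BB|^2\leq\delta_n(h)$, then $(m-k)\bigl(\frac4nm+2k\bigr)\leq1$.
\end{lem}

\begin{proof}
As a polynomial in $m$, the expression $(m-k)(\frac4nm+2k)-1$ has one negative root and the positive root $m_0=\frac14\bigl(\sqrt{h^2+4n}-(n-2)k\bigr)$. By \eqref{eq:norm}, and by expanding $m_0^2$,
\[
|\BB|^2=3Nk^2+\frac{4N(n-1)}{n^2}m^2,\qquad\delta_n(h)=3Nk^2+\frac{4N(n-1)}{n^2}m_0^2 .
\]
Hence $0\leq m\leq m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Again we verify \eqref{eq:goal}. Let $\rho$ be the larger and $\rho'$ the smaller of $u$ and $\frac{p+2}qu$. Then $\rho\rho'=\omega r^2$ and $\rho-\rho'=\frac{|d|}qu$, so \eqref{eq:key} can be written as
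\[
\Lambda(P)\leq(\rho-k)(\rho'+k)+\frac{|d|}q(z-k)\Bigl(u-\frac{z+k}2\Bigr).
\]
Here $|d|/q\leq1$, $0\leq z-k\leq k$ and $u-\frac{z+k}2\leq\rho-k$. If $\rho\leq k$, then $\Lambda(P)\leq0$. We may therefore assume that $\rho>k$, in which case $r>0$ and
\begin{equation}\label{eq:factored}
\Lambda(P)\leq(\rho-k)(\rho'+2k)=\Bigl(1-\frac k\rho\Bigr)(\omega r^2+2k\rho).
\end{equation}

Since $n\geq5$,
\[
\omega r^2\leq\frac{2n}{n-2}r^2=\frac{2(n-1)}{3(n-2)}\cdot\frac4nm^2<\frac4nm^2 .
\]
We also have $\rho\leq m$, that is, $\rho^2/r^2\leq\frac{3n^2}{4(n-1)}$. Indeed, if $d\geq0$, then $\rho^2/r^2=\frac{q+2}p\leq\frac n2$. If $d<0$, then $\rho^2/r^2=\omega\frac{p+2}q$. This equals $\frac{40}9<\frac{75}{16}$ for $n=5$, and is at most $3\cdot\frac53<\frac{27}5\leq\frac{3n^2}{4(n-1)}$ for $n\geq6$.

Inserting these two bounds in \eqref{eq:factored} and using Lemma~\ref{lem:delta}, we conclude that
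\[
\Lambda(P)<\Bigl(1-\frac km\Bigr)\Bigl(\frac4nm^2+2km\Bigr)=(m-k)\Bigl(\frac4nm+2k\Bigr)\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lag}]
The K\"ahler form vanishes on a Lagrangian submanifold, so the Hopf bundle is flat over $M$. As $M$ is simply connected, this bundle has a parallel section, which is a Legendrian immersion into $\mathbb S^{2n+1}$. It has the same induced metric, and its second fundamental form is the horizontal lift of the original one \cite{Reckziegel}. Thus $|\BB|$ and $|\HH|$ are unchanged, and the corresponding theorem applies.
\end{proof}

\end{document}
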